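# BOOSTING IS MINIMAX OPTIMAL FOR HIGH-DIMENSIONAL LINEAR MODELS WITH SHORT-RANGE CORRELATIONS

Claude

*Autonomous unpublished manuscript*

We prove that $L_2$Boosting with componentwise linear least squares, run with any step size and without refitting, attains the minimax rate over every $\ell_r$-ball, $0<r\le1$, for a large class of correlated random designs. The correlations may be strong, but they must be concentrated along a graph whose balls grow subexponentially. Every stationary Gaussian sequence with summable autocovariances and positive spectral density is covered. The sample size only has to exceed a constant multiple of the effective sparsity times $\log p$, and the number of iterations is chosen from the data in a single run. For exactly sparse coefficients, the optimal rate is attained up to the volume of a ball of logarithmic radius. We also prove that stopping by the corrected $AIC$ criterion is inconsistent for Gaussian designs with $p\ge n^2$.

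**1. Introduction.** $L_2$Boosting [8, 10], known in signal processing as matching pursuit [19], fits a linear model by repeatedly adjusting the one coefficient that best explains the current residuals. Bühlmann [6] proved that it is consistent under $\ell_1$-sparsity when the number $p$ of predictors grows almost exponentially in the sample size $n$. He also proposed an $AIC$ criterion for the number of iterations. Two questions were left open: whether boosting reaches the optimal rates, which the Lasso does [22, 28], and whether the proposed stopping rule is valid.

Optimal rates are known for variants that revise all earlier coefficients at each step, notably the orthogonal greedy algorithm [2, 14, 15, 24]. Much less is known about the original algorithm. Luo, Spindler and Kück [18] bound its error by a power of $s\log p/n$, where $s$ is the sparsity. The exponent is smaller than one and depends on a sparse eigenvalue. Su, Li and Liu [25] obtain the optimal $\ell_1$-rate for the continuous-time limit, under the hypothesis that the $\ell_1$-norm of the path stays bounded. Without noise, fast convergence is known under small cumulative coherence [17] and under conditions that prevent a wrong variable from ever being selected [12, 26]. For general dictionaries, matching pursuit is polynomially slower than optimal [16], and a restricted nullspace property does not guarantee recovery [27].

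Our main result says that strong correlations do no harm if they are local. Boosting then does select wrong variables, and correcting these mistakes causes further m, but the mistakes spread at a bounded speed. While the residual correlations fall by a factor $\rho$, the selected set advances a distance of order $\log\rho$ along the correlation graph, apart from a controlled number of new starting points. If the balls of the graph grow subexponentially, the resulting loss $\rho^{o(1)}$ is summable over the scales of an $\ell_r$-ball. To our knowledge, this is the first minimax theorem for the unmodified algorithm under strongly correlated random designs.

The proof has two ingredients. The first is an exponentially weighted energy that is almost monotone along the iterations. Such weights are classical for elliptic equations [1]; see [9] for the related decay of matrix inverses. The second is a maximal inequality for the sample covariance along an arbitrary coefficient path. It uses Maurey's sampling method [21], in the spirit of Oliveira's transfer principle [20], and it allows a sample size that is linear in the sparsity rather than quadratic.

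Our answer to the second question is negative. Hastie [13] observed that the trace of the boosting hat-matrix underestimates the degrees of freedom; see also [7]. We show that for large $p$ the resulting criterion nearly interpolates the data and is inconsistent. A threshold on the residual correlations does achieve the optimal rate.

**2. $L_2$Boosting with componentwise linear least squares.** We observe i.i.d. copies $(X_i,Y_i)$, $i=1,\dots,n$, of

$$Y=X^T\beta+\varepsilon,\qquad X\in\mathbb R^p,\quad p\ge2 .\tag{2.1}$$

Let $\mathbf X$ be the design matrix, with columns $\mathbf X^{(j)}$, and let $\mathbf Y$ be the response vector. Write $\|u\|_n^2=n^{-1}\sum_iu_i^2$ and $d_j=\|\mathbf X^{(j)}\|_n$. The unit vectors of $\mathbb R^p$ are $e_1,\dots,e_p$. Fix a step size $0<\nu\le1$.

$L_2$BOOSTING ALGORITHM.

*Step* 1 (*initialization*). Set $\hat\beta^0=0$ and $m=0$.

*Step* 2. Compute

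$$U^m=\mathbf Y-\mathbf X\hat\beta^m,\qquad G^m=\mathbf X^TU^m/n,\qquad \lambda_m=\max_j|G^m_j|/d_j .$$

Let $j_m$ be any index attaining the maximum, and put

$$\hat\beta^{m+1}=\hat\beta^m+\nu\,d_{j_m}^{-2}\,G^m_{j_m}e_{j_m}.$$

*Step* 3 (*iteration*). Replace $m$ by $m+1$ and return to Step 2.

We call $\lambda_m$ the *level* at iteration $m$. The residual sum of squares satisfies

$$\|U^m\|_n^2-\|U^{m+1}\|_n^2=\nu(2-\nu)\lambda_m^2 .\tag{2.2}$$

We measure the error of a coefficient vector $b$ by

$$\mathcal E(b)=\mathbb E_X|X^Tb-X^T\beta|^2,$$

where $X$ is independent of the data.

2.1. *Stopping the boosting iterations.* For a constant $c_0>0$, let

$$\hat M=\min\Big\{m\ge0:\ \lambda_m\le c_0\|U^m\|_n\sqrt{\log p/n}\Big\}.\tag{2.3}$$

By (2.2), this stops when the relative decrease of the residual sum of squares is of order $\nu\log p/n$. It is essentially the rule of [18], and it uses the same self-normalization as the square-root Lasso [4].

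The proposal in [6] is different. Let $\mathcal H^{(j)}$ be the orthogonal projection onto $\mathbf X^{(j)}$, and set

$$\mathcal B_m=I-(I-\nu\mathcal H^{(j_{m-1})})\cdots(I-\nu\mathcal H^{(j_0)}),$$

$$AIC_c(m)=\log\|U^m\|_n^2+\frac{1+\operatorname{tr}(\mathcal B_m)/n}{1-(\operatorname{tr}(\mathcal B_m)+2)/n}.\tag{2.4}$$

We denote by $\hat M_{AIC}$ a minimizer of (2.4) among those $1\le m\le m_{\rm upp}$ for which the denominator is positive.

**3. Minimax optimality of $L_2$Boosting in high dimensions.** Let $\Sigma=\mathbb E[XX^T]$ have unit diagonal. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Our assumptions are as follows.

(A1) $X=A\zeta$ for some matrix $A$, where $\zeta$ has independent entries with mean zero, variance one and $\psi_2$-norm at most $K_0$. Moreover, $\mathbb E[\varepsilon X]=0$, $\mathbb E\varepsilon^2=\sigma^2>0$ and $\|\varepsilon\|_{\psi_2}\le K_0\sigma$.

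(A2) $\|\Sigma\|_\infty\le K$ and $\|\Sigma^{-1}\|_\infty\le K$.

(A3) There is a graph on $\{1,\dots,p\}$ such that

$$\sum_{l:\ \operatorname{dist}(j,l)>1}|\Sigma_{jl}|\le\frac1{12K}\qquad\text{for all }j .$$

Every ball of radius $t$ in this graph has at most $v(t)$ vertices. Here $v$ is a fixed nondecreasing function with $\log v(t)=o(t)$ as $t\to\infty$.

Assumption (A1) includes all Gaussian designs. The error need not be independent of $X$, so $\beta$ may be just the coefficient vector of the best linear predictor. The constant $K$ in (A2) is arbitrary. The graph in (A3) is not known to the algorithm. Examples are given in Section 4.

In the next two theorems, $c_*$ is a constant depending only on $K_0$, and we fix any $c_0\ge c_*$ in (2.3).

THEOREM 1. *Consider the model* (2.1) *satisfying* (A1)–(A3), *and let* $0<r\le1$. *There are constants* $c,C>0$, *depending only on* $K_0,K,v,r,c_0$, *with the following property. Suppose that*

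$$\sum_j|\beta_j|^r\le R\qquad\text{and}\qquad(1+s_*)\log p\le cn,\qquad\text{where }s_*=R\Big(\frac{\sigma^2\log p}{n}\Big)^{-r/2}.$$

*Then, with probability at least* $1-C/p$, *for all* $0<\nu\le1$,

$$\mathcal E(\hat\beta^{\hat M})\le C\,R\Big(\frac{\sigma^2\log p}{n}\Big)^{1-r/2}.\tag{3.1}$$

*On the same event,* $\|\hat\beta^{\hat M}-\beta\|_1\le Cs_*\sigma\sqrt{\log p/n}$. *At most* $Cs_*$ *variables are selected, and* $\hat M\le Cs_*/\nu$.

The proof is in Section 6. For independent Gaussian errors and $1\le s_*\le p^{1-a}$, with $a>0$ fixed, the right-hand side of (3.1) is the minimax rate [22, 28]. The usual lower bound applies to every design in Theorem 1. Indeed, the eigenvalues of $\Sigma$ lie in $[1/K,K]$, and one applies Fano's inequality to vectors with $\lfloor s_*\rfloor$ entries of order $\sigma\sqrt{\log p/n}$.

The sample size condition says that this rate is at most a small multiple of $\sigma^2$. Thus it covers the whole range in which consistent estimation is possible. The procedure does not use $\sigma$, $r$, $R$ or $\Sigma$. For a bounded $\ell_1$-norm, as assumed in [6], the rate is $\sqrt{\log p/n}$.

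THEOREM 2. *Consider the model* (2.1) *satisfying* (A1)–(A3). *Suppose that* $\beta$ *has at most* $s\ge1$ *nonzero entries and that* $\|\beta\|_2\le B\sigma$. *There are constants* $c,C>0$, *depending only on* $K_0,K,v,B,c_0$, *with the following property. If* $s\log p\le cn$, *then with probability at least* $1-C/p$, *for all* $0<\nu\le1$,

$$\mathcal E(\hat\beta^{\hat M})\le C\,v\Big(C\log\frac n{s\log p}\Big)\,\frac{\sigma^2s\log p}{n}.$$

No lower bound on the nonzero coefficients is needed. The extra factor is bounded for block designs, and it is a single logarithm for stationary sequences.

3.1. *Binary classification.* Theorem 1 also gives a fast classification rate when the class probabilities are nonlinear, as in the logistic and probit models. We use Brillinger's observation [5] that least squares recovers the direction of a Gaussian single-index model.

COROLLARY 1. *Let* $X\sim\mathcal N_p(0,\Sigma)$ *satisfy* (A2) *and* (A3). *Let* $Y\in\{-1,1\}$ *with* $\mathbb E[Y|X]=\psi(X^T\theta)$ *and* $\theta^T\Sigma\theta=1$, *where* $\psi$ *is a fixed odd, nondecreasing, nonconstant Lipschitz function. Suppose that* $\sum_j|\theta_j|^r\le R$ *for some* $0<r\le1$, *and that* $\log p/n$ *and* $R(\log p/n)^{1-r/2}$ *are sufficiently small. Then, with probability at least* $1-C/p$,

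$$\mathbb P_{X,Y}\big[\operatorname{sign}(X^T\hat\beta^{\hat M})\ne Y\big]-L_{\rm Bayes}\le CR(\log p/n)^{1-r/2},$$

*where* $L_{\rm Bayes}$ *is the Bayes risk and* $C$ *depends only on* $K,v,r,c_0,\psi$.

3.2. *Inconsistency of the corrected AIC.* In the settings above, the boosting path passes through a rate-optimal estimate. The criterion (2.4) does not stop there.

THEOREM 3. *Let* $X\sim\mathcal N_p(0,\Sigma)$, *where* $\Sigma$ *has unit diagonal and smallest eigenvalue at least* $1/K$. *Let* $\varepsilon\sim\mathcal N(0,\sigma^2)$ *be independent of* $X$, *and let* $\|\beta\|_1\le B$. *Keep* $K,B,\sigma>0$ *and* $\nu$ *fixed, and let* $n\to\infty$ *with*

$$p\ge n^2,\qquad \log p=o(n),\qquad m_{\rm upp}\log p/n\to\infty .$$

*Then* $\|U^{\hat M_{AIC}}\|_n\to0$ *in probability. Moreover, there is* $c>0$, *depending only on* $K,B,\sigma$, *such that*

$$\mathbb P\big[\mathcal E(\hat\beta^{\hat M_{AIC}})\ge c\nu\big]\to1 .$$

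**4. Examples of designs.**

4.1. *Stationary sequences.* Let $\Sigma_{jl}=\gamma(j-l)$, with $\sum_t|\gamma(t)|<\infty$ and an everywhere positive spectral density. Baxter's inequality [3] states that in this case $\|\Sigma^{-1}\|_\infty$ is bounded uniformly in $p$. Hence (A2) holds.

Choose $W$ with $\sum_{|t|>W}|\gamma(t)|\le1/(12K)$, and join $j$ and $l$ if $|j-l|\le W$. Then (A3) holds with $v(t)=2Wt+1$. In particular, every causal and invertible ARMA covariance is covered, however strong its correlations.

4.2. *Random fields and blocks.* Suppose that the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$. Suppose also that one of $\Sigma$ and $\Sigma^{-1}$, call it $\Omega$, is supported on the diagonal and the edges of a graph of subexponential growth. Then the other matrix decays exponentially in the graph distance [9]. To see this, write

$$\Omega^{-1}=\kappa^{-1}\sum_{t\ge0}(I-\Omega/\kappa)^t .$$

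The $t$th power has operator norm at most $(1-\kappa^{-2})^t$, and its entries vanish at distances greater than $t$. Thus (A2) holds, and (A3) holds for a fixed power of the graph.

This covers finite-range fields and Gaussian Markov random fields on lattices of any fixed dimension. It also covers block-diagonal designs with bounded block size, for which $v$ is bounded.

4.3. *Wrong variables are selected.* Let $\Sigma$ be tridiagonal with off-diagonal entries $0.45$. Let $\beta$ equal $(-\frac12,1,0,1,-\frac12)$ on five consecutive positions and zero elsewhere. The entry of $\Sigma\beta$ at the middle position is $0.9$, and all other entries are at most $0.775$ in absolute value. For large $n$, the very first step therefore selects an irrelevant variable. Theorems 1 and 2 apply here, whereas arguments based on an exact recovery condition do not.

**5. Conclusions.** For designs with short-range correlations, the original $L_2$Boosting algorithm attains the minimax rates over $\ell_r$-balls. It does so at the optimal sample size and for every step size, and one run suffices to tune it. The stopping rule has to account for the search over $p$ variables, as (2.3) does and (2.4) does not.

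Unlike the consistency theorem in [6], our rate results restrict the correlation structure. They do not cover long memory or pervasive factors. We have not shown that (A3) is necessary, or that the volume factor in Theorem 2 is unavoidable.

**6. Proofs.** Write

$$\ell=\log p,\quad\hat\Sigma=\mathbf X^T\mathbf X/n,\quad\Delta=\hat\Sigma-\Sigma,\quad z=\mathbf X^T\boldsymbol\varepsilon/n,\quad h^m=\beta-\hat\beta^m,$$

where $\boldsymbol\varepsilon$ is the vector of errors. Then

$$G^m=\hat\Sigma h^m+z,\qquad Q_m:=\|U^m\|_n^2-\|\boldsymbol\varepsilon\|_n^2=(h^m)^T\hat\Sigma h^m+2z^Th^m .\tag{6.1}$$

Assumption (A2) implies that $K\ge1$ and that the eigenvalues of $\Sigma$ lie in $[1/K,K]$. In Sections 6.1–6.3, the constants $c$ and $C$ depend only on $K_0$ and $K$.

6.1. *Uniform bounds for the sample covariance.*

LEMMA 1. *Assume* (A1), (A2) *and* $\ell\le cn$. *There is* $C_0\ge1$, *depending only on* $K_0$, *such that the following statements hold with probability at least* $1-C/p$, *where* $\Lambda_0=C_0\sigma\sqrt{\ell/n}$.

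(i) $\|z\|_\infty\le\Lambda_0/20$, $\ \sigma^2/2\le\|\boldsymbol\varepsilon\|_n^2\le2\sigma^2$, *and* $0.99\le d_j\le1.01$ *for all* $j$.

(ii) $u^T\hat\Sigma u\ge\|u\|_2^2/(2K)-C(\ell/n)\|u\|_1^2$ *for all* $u\in\mathbb R^p$.

(iii) *Let* $1\le k\le n/\ell$ *be an integer, and let* $u^0,u^1,\dots$ *be any finite sequence in* $\mathbb R^p$. *Put*

$$H=\max_t\|u^t\|_2,\qquad L=\|u^0\|_1+\sum_t\|u^{t+1}-u^t\|_1 .$$

*Then every set* $J$ *of at most* $k$ *indices satisfies*

$$\sum_{j\in J}\max_t|(\Delta u^t)_j|\le C\sqrt{k\ell/n}\,\big(\sqrt k\,H+L\big).$$

PROOF. Assertion (i) follows from Bernstein's inequality for sub-exponential variables and a union bound.

Let $\mathcal M_k$ be the set of matrices

$$M=\sum_{a=1}^k\varsigma_ae_{i_a}\Big(\sum_{b=1}^{k_a}\varsigma'_be_{l_b}\Big)^T,$$

where $i_a,l_b\in\{1,\dots,p\}$, $\varsigma_a,\varsigma_b'\in\{-1,0,1\}$ and $0\le k_1\le\dots\le k_k\le k$. It has at most $(3p)^{2k}4^k=(6p)^{2k}$ elements.

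The Hanson–Wright inequality [23] states the following. If $\xi$ has independent centered entries with $\psi_2$-norm at most $K_0$, then for every square matrix $F$,

$$\mathbb P\big[|\xi^TF\xi-\mathbb E\xi^TF\xi|>t\big]\le2\exp\big(-c\min\{t^2/\|F\|_{\rm F}^2,\ t/\|F\|_{\rm op}\}\big).$$

Apply it to the stacked vectors $\zeta_1,\dots,\zeta_n$, with $F$ block diagonal with blocks $A^TMA/n$. Since $\|A^TMA\|_{\rm F}\le K\|M\|_{\rm F}$, the sum $\langle\Delta,M\rangle=\sum_{j,l}\Delta_{jl}M_{jl}$ satisfies

$$\mathbb P\big[|\langle\Delta,M\rangle|>t\|M\|_{\rm F}\big]\le2\exp(-cn\min\{t^2,t\}).$$

By a union bound, with probability at least $1-1/p$,

$$|\langle\Delta,M\rangle|\le C\sqrt{k\ell/n}\,\|M\|_{\rm F}\qquad\text{for all }k\le n/\ell\text{ and }M\in\mathcal M_k .\tag{6.2}$$

Fix a sample satisfying (6.2). The expectations below refer to auxiliary randomness only.

For (iii), we may assume $L>0$. Split $u^0$ and the successive differences into coordinates, keeping their order in time. This gives

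$$u^t=\sum_{q\le q(t)}c_q\varsigma_qe_{l_q},\qquad c_q\ge0,\quad\varsigma_q=\pm1,\quad\sum_qc_q=L .$$

Draw $k$ independent indices $q$ with probabilities $c_q/L$. Let $\tilde u^t$ be $L/k$ times the sum of $\varsigma_qe_{l_q}$ over the drawn indices with $q\le q(t)$. Then

$$\mathbb E\tilde u^t=u^t,\qquad\mathbb E\|\tilde u^t\|_2^2\le\|u^t\|_2^2+L^2/k .$$

For $j\in J$, let $t_j$ maximize $|(\Delta u^t)_j|$, and let $\omega_j$ be the sign of $(\Delta u^{t_j})_j$. After sorting the draws, we see that

$$\tilde M=\sum_{j\in J}\omega_je_j(\tilde u^{t_j})^T$$

belongs to $(L/k)\mathcal M_k$. Also $\mathbb E\|\tilde M\|_{\rm F}^2\le kH^2+L^2$. The left-hand side of (iii) equals $\mathbb E\langle\Delta,\tilde M\rangle$, so (6.2) proves (iii).

For (ii), sample the single vector $u$ twice in this way, independently, to obtain $\tilde u$ and $\tilde u'$. The matrix $\tilde u\tilde u'^T$ is a multiple of an element of $\mathcal M_k$. Therefore

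$$|u^T\Delta u|=|\mathbb E\langle\Delta,\tilde u\tilde u'^T\rangle|\le C\sqrt{k\ell/n}\,\big(\|u\|_2^2+\|u\|_1^2/k\big).$$

Take $k=\lfloor c'n/\ell\rfloor$, with $c'$ so small that the factor in front is at most $1/(2K)$. □

Until the end of Section 6.4 we work on the event of Lemma 1. The remaining arguments there are deterministic.

6.2. *The error in terms of the number of selected variables.* Define

$$S_m=\{j_0,\dots,j_{m-1}\},\qquad\tau(\Lambda)=\min\{m:\lambda_m\le\Lambda\},\qquad s_\beta(\Lambda)=\sum_j\min\{1,|\beta_j|/\Lambda\}.$$

By (2.2), $\tau(\Lambda)$ is finite for every $\Lambda>0$. Let $\delta_m=\nu\lambda_m/d_{j_m}$ be the length of step $m$. Lemma 1(i) and (2.2) give

$$\begin{gathered}\|G^m\|_\infty\le1.01\lambda_m,\qquad|G^m_{j_m}|\ge0.99\lambda_m,\\ \delta_m\le1.02\lambda_m,\qquad Q_m-Q_{m+1}\ge0.99\,\delta_m\lambda_m .\end{gathered}\tag{6.3}$$

LEMMA 2. *Let* $\Lambda\ge\max\{\Lambda_0,\lambda_m\}$ *and* $N\ge|S_m|+s_\beta(\Lambda)$, *with* $N\ell\le cn$. *Then*

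$$\|h^m\|_2^2+(h^m)^T\hat\Sigma h^m\le CN\Lambda^2,\qquad\|h^m\|_1\le CN\Lambda .$$

PROOF. Write $h=h^m$. The set $S_m\cup\{j:|\beta_j|>\Lambda\}$ has at most $N$ elements. Outside it, $h$ equals $\beta$ and has $\ell_1$-norm at most $N\Lambda$. Hence

$$\|h\|_1\le\sqrt N\|h\|_2+N\Lambda .$$

By (6.1), $h^T\hat\Sigma h=(G^m-z)^Th\le2\Lambda\|h\|_1$. Lemma 1(ii) now yields

$$\frac{\|h\|_2^2}{2K}\le2\Lambda\big(\sqrt N\|h\|_2+N\Lambda\big)+C\frac{N\ell}n\big(\|h\|_2^2+N\Lambda^2\big).$$

For small $c$ this gives $\|h\|_2^2\le CN\Lambda^2$, and the other bounds follow. □

6.3. *The spread of the selected variables.* The next result is the main step.

PROPOSITION 1. *There is* $C_1\ge1$, *depending only on* $K_0$ *and* $K$, *with the following property. Let* $\Lambda\ge\Lambda_0$ *and* $\rho\ge2$, *and put*

$$m_0=\tau(\rho\Lambda),\qquad m_1=\tau(\Lambda),\qquad N=|S_{m_0}|+s_\beta(\Lambda).$$

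*Suppose that* $C_1\rho^6N\ell\le n$. *Then there is a set* $Z$ *with*

$$|Z|\le C_1\big(s_\beta(\Lambda)+|S_{m_0}|/\rho\big)$$

*such that every element of* $S_{m_1}$ *lies within distance* $C_1\log\rho$ *of* $S_{m_0}\cup Z$. *Moreover,* $m_1-m_0\le C_1\rho^2N/\nu$.

PROOF. If $N\le1/2$, then $m_0=0$ and $\|\beta\|_1\le\Lambda/2$. Lemma 1(i) then gives $\lambda_0\le\Lambda$, so $m_1=0$ and there is nothing to prove. Assume $N>1/2$. Note that $\lambda_m>\Lambda$ for $m_0\le m<m_1$.

*Global bounds.* Apply Lemma 2 at iteration $m_0$, with $\rho\Lambda$ in place of $\Lambda$. It gives

$$\|h^{m_0}\|_1\le CN\rho\Lambda,\qquad Q_{m_0}\le CN\rho^2\Lambda^2 .$$

For $m_0\le m\le m_1$, put $D_m=\sum_{m_0\le i<m}\delta_i\lambda_i$. The total length of these steps is at most $D_m/\Lambda$. By (6.1) and (6.3),

$$0.99D_m+(h^m)^T\hat\Sigma h^m\le Q_{m_0}+\frac\Lambda{10}\Big(\|h^{m_0}\|_1+\frac{D_m}\Lambda\Big).$$

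Both terms on the left are therefore at most $CN\rho^2\Lambda^2$. Using also Lemma 1(ii) and $\rho^2N\ell\le n$, we obtain

$$\begin{gathered}D_{m_1}\le CN\rho^2\Lambda^2,\qquad\|h^{m_0}\|_1+\sum_{m_0\le i<m_1}\delta_i\le CN\rho^2\Lambda,\\ \max_{m_0\le m\le m_1}\|h^m\|_2^2\le CN\rho^2\Lambda^2 .\end{gathered}\tag{6.4}$$

Each step adds at least $\nu\Lambda^2/1.01$ to $D_m$. This proves the bound on $m_1-m_0$.

*An exceptional set.* Let $g_j=\max_{m_0\le m\le m_1}|(\Delta h^m)_j|$ and $k=\lceil N\rceil\le2N$. By Lemma 1(iii) and (6.4), the sum of the $k$ largest entries of $g$ is at most

$$C\rho^2\sqrt{N\ell/n}\;N\Lambda\le\frac{N\Lambda}{20\rho},$$

provided that $C_1$ is large enough. All remaining entries are then at most $\Lambda/20$. Thus there is a vector $g'\ge0$ with

$$g_j\le\Lambda/20+g'_j\quad\text{for all }j,\qquad\|g'\|_1\le N\Lambda/(20\rho).$$

Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ keeps the diagonal and the entries on the edges of the graph. Then $\|\Sigma_0\|_\infty\le K$ and $\|\Sigma_1\|_\infty\le1/(12K)$. In particular, $\Sigma_0$ is positive definite.

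Taking absolute values of matrices entrywise, put $g''=|\Sigma^{-1}|g'$ and

$$O=\big\{j:\ g_j'+g_j''+(|\Sigma_1|g'')_j>\Lambda/20\big\}.$$

The matrices are symmetric, so their column sums are bounded like their row sums. Markov's inequality gives $|O|\le3KN/\rho$.

Let $m_0\le m<m_1$. From $h^m=\Sigma^{-1}(G^m-z-\Delta h^m)$ we get

$$|h_j^m|\le1.2K\lambda_m+g''_j\qquad\text{for every }j .$$

Next, $G^m-\Sigma_0h^m=z+\Delta h^m+\Sigma_1h^m$. Its $j$th entry is therefore bounded in absolute value by

$$\Big(\frac1{20}+\frac1{20}+\frac1{10}\Big)\lambda_m+g'_j+(|\Sigma_1|g'')_j .$$

Consequently,

$$|h_j^m|\le2K\lambda_m\quad\text{and}\quad|G_j^m-(\Sigma_0h^m)_j|\le\lambda_m/4\qquad\text{for }j\notin O .\tag{6.5}$$

*A weighted energy.* Set

$$T=S_{m_0}\cup O\cup\{j:|\beta_j|>\Lambda/(4K)\},\qquad\kappa=\frac1{80K^2},\qquad\eta=\rho^{-2},$$

and define the weights

$$w_j=\min\Big\{1,\ \eta\big(e^{\kappa(\operatorname{dist}(j,T)-1)_+}-1\big)\Big\}.$$

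Here $w_j=1$ if the distance is infinite. The weight vanishes within distance $1$ of $T$. It equals $1$ at distances of at least

$$t_*=1+\kappa^{-1}\log(1+\rho^2).$$

Along an edge, $w+\eta$ changes by a factor of at most $e^\kappa$. Hence

$$|w_l-w_i|\le2\kappa(w_i+\eta)\qquad\text{for adjacent }i,l .\tag{6.6}$$

Let $wh$ denote the entrywise product, and put

$$E_m=(wh^m)^T\Sigma_0(wh^m)\ge0 .$$

Outside $T$ we have $h_j^{m_0}=\beta_j$ and $|\beta_j|\le\Lambda$. Thus $E_{m_0}\le Ks_\beta(\Lambda)\Lambda^2$.

Consider a step $m$ with $m_0\le m<m_1$. Put $i=j_m$ and $\varsigma=\operatorname{sign}(G_i^m)$, so that $h^{m+1}=h^m-\varsigma\delta_me_i$. Then

$$E_{m+1}-E_m=-2\varsigma\delta_mw_i\Big[w_i(\Sigma_0h^m)_i+\sum_l(\Sigma_0)_{il}(w_l-w_i)h_l^m\Big]+\delta_m^2w_i^2 .$$

If $w_i=0$, this difference vanishes. Otherwise $i$ and all its neighbors lie outside $O$. In that case (6.3), (6.5) and (6.6) give

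$$\varsigma(\Sigma_0h^m)_i\ge0.74\lambda_m,\qquad\Big|\sum_l(\Sigma_0)_{il}(w_l-w_i)h^m_l\Big|\le4K^2\kappa(w_i+\eta)\lambda_m .$$

In both cases,

$$\begin{aligned}E_{m+1}-E_m&\le\delta_m\lambda_m\big[-1.48w_i^2+0.1w_i(w_i+\eta)+1.02w_i^2\big]\\&\le\delta_m\lambda_m\big[-0.3w_i^2+0.05\eta^2\big].\end{aligned}$$

Sum over the steps, and use $E_{m_1}\ge0$ and (6.4). We find that

$$\sum_{m_0\le m<m_1}\delta_m\lambda_mw_{j_m}^2\le C\Lambda^2\big(s_\beta(\Lambda)+N/\rho^2\big).\tag{6.7}$$

*Locating the selected variables.* Let $T'$ be the set of indices $l$ with $w_l=1$ at which the steps $m_0\le m<m_1$ have total length greater than $\Lambda/(4K)$. By (6.7),

$$|T'|\le C\big(s_\beta(\Lambda)+N/\rho^2\big).$$

Suppose that some $i=j_m$, with $m_0\le m<m_1$, has distance greater than $t_*+1$ from $T\cup T'$. Then every $l$ that is equal or adjacent to $i$ has $w_l=1$ and lies outside $T\cup T'$. For such $l$,

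$$|h_l^m|\le|\beta_l|+\frac\Lambda{4K}\le\frac\Lambda{2K}.$$

By (6.5), $|G_i^m|\le\Lambda/2+\lambda_m/4<0.75\lambda_m$. This contradicts (6.3).

So every element of $S_{m_1}$ lies within distance $t_*+1\le C\log\rho$ of $T\cup T'$. Take

$$Z=O\cup T'\cup\{j:|\beta_j|>\Lambda/(4K)\}.$$

The last of these three sets has at most $4Ks_\beta(\Lambda)$ elements, so $Z$ has the required size. □

6.4. *Proofs of Theorems 1 and 2.* From now on, the constants may depend on the quantities listed in the theorems.

*Recursion over the levels.* For $\rho\ge2$ and $k\ge0$, put

$$\Lambda_k=\rho^k\Lambda_0,\qquad n_k=|S_{\tau(\Lambda_k)}|,\qquad V=(1+C_1)\,v(C_1\log\rho),$$

$$\Psi_k=\sum_{i\ge k}V^{i-k}s_\beta(\Lambda_i).$$

By (A3), $V=\rho^{o(1)}$ as $\rho\to\infty$. We have $\Psi_k=s_\beta(\Lambda_k)+V\Psi_{k+1}$, and so $\Psi_k\le\Psi_0$. Also $n_k=0$ for all large $k$.

Whenever Proposition 1 applies at $\Lambda=\Lambda_k$, it gives $n_k\le V(n_{k+1}+s_\beta(\Lambda_k))$. Suppose that

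$$C_1\rho^6\Psi_0\ell\le n .\tag{6.8}$$

Downward induction on $k$ then shows that the proposition applies at every $\Lambda_k$, and that

$$n_{k+1}+s_\beta(\Lambda_k)\le\Psi_k,\qquad n_k\le V\Psi_k .\tag{6.9}$$

*The stopping rule.* Put $c_*=2C_0$ and $N_*=n_0+s_\beta(\Lambda_0)$, and suppose that $N_*\ell/n$ is sufficiently small. We claim that

$$\begin{gathered}\hat M\le\tau(\Lambda_0),\qquad\mathcal E(\hat\beta^{\hat M})\le CN_*\sigma^2\ell/n,\\ \|h^{\hat M}\|_1\le CN_*\sigma\sqrt{\ell/n}.\end{gathered}\tag{6.10}$$

At $m=\tau(\Lambda_0)$, Lemma 2 and (6.1) give

$$\|U^m\|_n^2\ge\sigma^2/2-CN_*\Lambda_0^2\ge\sigma^2/4 .$$

Since $c_0\ge2C_0$, the inequality in (2.3) holds at this $m$. Hence $\hat M\le\tau(\Lambda_0)$.

Now apply Lemma 2 at $\hat M$, with $N=N_*$ and $\Lambda=\max\{\Lambda_0,\lambda_{\hat M}\}$. It gives $\|U^{\hat M}\|_n^2\le4\sigma^2+CN_*\Lambda^2$. By (2.3),

$$\Lambda^2\le\Lambda_0^2+c_0^2(\ell/n)\big(4\sigma^2+CN_*\Lambda^2\big).$$

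As $N_*\ell/n$ is small, it follows that $\Lambda^2\le C\sigma^2\ell/n$. The remaining claims in (6.10) follow from Lemma 2 and $\mathcal E(\hat\beta^m)\le K\|h^m\|_2^2$.

PROOF OF THEOREM 1. Fix $\rho$, depending only on $K_0,K,v,r$, so large that $V\le\rho^r/2$. Since $\min\{1,x\}\le x^r$ for $x\ge0$, we have $s_\beta(\Lambda)\le R\Lambda^{-r}$. Therefore

$$\Psi_k\le2R\Lambda_k^{-r}\le2s_*\rho^{-rk}.$$

For small $c$, condition (6.8) holds, and (6.9) gives $N_*\le Cs_*$. Now (6.10) proves the two error bounds and the bound on the number of selected variables. Finally, Proposition 1 gives

$$\hat M\le\tau(\Lambda_0)\le\sum_{k\ge0}C_1\rho^2\Psi_k/\nu\le Cs_*/\nu .\qquad\square$$

PROOF OF THEOREM 2. Define $\rho$ by $\rho^8=n/(s\ell)$. For small $c$, the number $\rho$ is so large that

$$\rho\ge\max\{2,B,C_1,7V^6\}.$$

We have $\|\beta\|_1/\Lambda_0\le Bs\rho^4\le s\rho^5$. Hence

$$s_\beta(\Lambda_k)\le s\min\{1,\rho^{5-k}\},\qquad\Psi_0\le7sV^5,\qquad\Psi_6\le2s/\rho .$$

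In particular $\Psi_0\le s\rho$, so (6.8) holds. By (6.9), $n_0\le s\rho$ and $n_6\le s$.

Now use the full conclusion of Proposition 1 at the levels $\Lambda_5,\dots,\Lambda_0$. Each of the six sets $Z$ has at most $C_1(s+n_0/\rho)\le2C_1s$ elements. Every element of $S_{\tau(\Lambda_0)}$ lies within distance $6C_1\log\rho$ of $S_{\tau(\Lambda_6)}$ or of one of these sets. Thus

$$n_0\le(1+12C_1)\,s\,v(6C_1\log\rho).$$

Since $N_*\ell/n\le2\rho^{-7}$ is small, (6.10) applies and proves the theorem. □

6.5. *Binary classification.* Let $W=X^T\theta\sim\mathcal N(0,1)$ and $\mu=\mathbb E[W\psi(W)]$. Then $0<\mu\le\sqrt{2/\pi}$. Since $\mathbb E[X|W]=\Sigma\theta W$, we have $\mathbb E[YX]=\mu\Sigma\theta$. So (A1) holds with $\beta=\mu\theta$, with $\sigma^2=1-\mu^2\in[1-2/\pi,1]$ and with an absolute constant $K_0$. Theorem 1 applies.

For $b\ne0$, let $\alpha$ be the angle between $b$ and $\theta$ in the inner product defined by $\Sigma$. The excess risk of the classifier $\operatorname{sign}(X^Tb)$ is

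$$\mathbb E\big[|\psi(W)|\,\mathbb I\{WX^Tb<0\}\big]\le\operatorname{Lip}(\psi)\,\mathbb E\big[|W|\,\mathbb I\{WX^Tb<0\}\big]=\operatorname{Lip}(\psi)\frac{1-\cos\alpha}{\sqrt{2\pi}} .$$

Moreover, $1-\cos\alpha\le2\mathcal E(b)/\mu^2$. For $b=0$ we have $\mathcal E(b)=\mu^2$, so the excess risk is again at most a constant times $\mathcal E(b)$. Corollary 1 now follows from (3.1). □

6.6. *The corrected AIC.* We prove Theorem 3. All statements below hold with probability tending to one. Standard Gaussian bounds give

$$\tfrac12\le d_j\le2\ \text{ for all }j,\qquad\|z\|_\infty\le5\sigma\sqrt{\ell/n},\qquad\|\mathbf Y\|_n\le2(B+\sigma).$$

*Every residual vector is well correlated with some column.* This is a standard fact about Gaussian polytopes [11], and we include the argument. Let $t=\sqrt{\ell/(2K)}$.

For a fixed Euclidean unit vector $u\in\mathbb R^n$, the vector $\mathbf X^Tu$ has distribution $\mathcal N_p(0,\Sigma)$. This is the law of the sum of an $\mathcal N_p(0,I/K)$ vector and an independent vector. A shift can only decrease the Gaussian probability of a centered cube. With $W\sim\mathcal N(0,1)$ and $n$ large, we obtain

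$$\mathbb P\big[\|\mathbf X^Tu\|_\infty\le t\big]\le\mathbb P\big[|W|\le\sqrt{\ell/2}\big]^p\le\exp(-p^{2/3})\le\exp(-n^{4/3}).$$

Take a union bound over a $1/n$-net of the unit sphere with at most $(3n)^n$ points. The columns have Euclidean norm at most $2\sqrt n$, so $\|\mathbf X^Tu\|_\infty\ge t/2$ for all unit vectors $u$. With $\gamma=t/(4\sqrt n)$, this and (2.2) give, for all $m$,

$$\lambda_m\ge\gamma\|U^m\|_n,\qquad\|U^m\|_n^2\le e^{-\nu\gamma^2m}\|\mathbf Y\|_n^2 .\tag{6.11}$$

*The criterion nearly interpolates.* The matrix $I-\mathcal B_m$ is a contraction. Hence $\operatorname{tr}(\mathcal B_m)\ge0$, and

$$\operatorname{tr}(\mathcal B_{m+1})-\operatorname{tr}(\mathcal B_m)=\nu\operatorname{tr}\big(\mathcal H^{(j_m)}(I-\mathcal B_m)\big)\le\nu .$$

The penalty in (2.4) is therefore at least $1$ for every admissible $m$. For large $n$, it is at most $2$ at $m'=\min\{m_{\rm upp},\lfloor n/4\rfloor\}$.

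Our assumptions imply $\gamma^2m'\to\infty$, so (6.11) gives $AIC_c(m')\to-\infty$. It follows that $\|U^{\hat M_{AIC}}\|_n\to0$.

*The prediction error stays positive.* Write $h=h^{\hat M_{AIC}}$. The quantity

$$n^{-1}\boldsymbol\varepsilon^TU^{\hat M_{AIC}}=\|\boldsymbol\varepsilon\|_n^2+z^Th$$

tends to zero. Therefore

$$\sigma^2/2\le|z^Th|\le C\sigma\gamma\|h\|_1,\tag{6.12}$$

where $C$ depends only on $K$.

By (2.2), $\nu\lambda_m^2\le2\|U^m\|_n(\|U^m\|_n-\|U^{m+1}\|_n)$. Together with (6.11), this gives

$$\delta_m\le2\nu\lambda_m\le\frac4\gamma\big(\|U^m\|_n-\|U^{m+1}\|_n\big).$$

Fix $a\ge1$ and let $m''=\lceil a/(\nu\gamma^2)\rceil$. The steps from $m''$ onward have total length at most $4e^{-a/2}\|\mathbf Y\|_n/\gamma$. The earlier steps involve at most $m''$ coordinates. Thus

$$\gamma\|h\|_1\le\sqrt{2a/\nu}\,\|h\|_2+\gamma B+8e^{-a/2}(B+\sigma).$$

Choose $a$ large, depending only on $K,B,\sigma$, and recall that $\gamma\to0$. Then (6.12) implies $\|h\|_2^2\ge c'\nu$, with $c'>0$ depending only on $K,B,\sigma$. Since $\mathcal E(\hat\beta^{\hat M_{AIC}})\ge\|h\|_2^2/K$, the proof is complete. □
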